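\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Generic immersivity of the monodromy map]{An elementary proof that the monodromy map
of differential systems is generically immersive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Dumitrescu proved that the monodromy map, from differential systems on compact Riemann
surfaces of genus $g\geq 2$ to the character variety of a complex reductive group of dimension at least
three, is generically an immersion. We deduce this from Stokes' theorem and the multiplication of
monomials on one explicit curve in each genus. The theorem of Lazarsfeld on which the earlier proofs rest
is not needed, and neither is Max Noether's theorem. A separate short argument gives the refinement
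in which the Riemann surface is prescribed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this note is to give an elementary proof of a theorem of Biswas and Dumitrescu \cite{BD} on the
Riemann--Hilbert map. Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\geq 2$,
with Teichm\"uller space $\mathbb T_g$, and $G$ is a connected complex reductive affine algebraic group,
with Lie algebra $\mathfrak g$. We embed $G$ in some ${\rm GL}(N,\mathbb C)$ and use matrix notation.

A \emph{differential system} is a pair $(X,\delta)$ with $X\in\mathbb T_g$ and
$\delta\in H^0(X,K_X)\otimes\mathfrak g$, where $K_X$ is the canonical bundle. It stands for the flat holomorphic
connection $d+\delta$ on the trivial bundle $X\times G$. On the universal cover $\widetilde\Sigma$ there is a map
$F:\widetilde\Sigma\longrightarrow G$, unique up to left multiplication by a constant, such that
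\begin{equation}\label{eF}
dF\,=\,F\delta .
\end{equation}
It satisfies $F(\gamma x)=\rho(\gamma)F(x)$ for a homomorphism $\rho:\pi_1(\Sigma)\longrightarrow G$, the
\emph{monodromy} of the system. The homomorphism $\rho$, and with it the system, is called \emph{irreducible} if its image
lies in no proper parabolic subgroup of $G$.

The differential systems form a holomorphic vector bundle $\mathcal E$ over $\mathbb T_g$, on which $G$ acts by
conjugation. Let ${\rm Syst}^{\rm irred}$ be the quotient by $G$ of the open set of irreducible systems, and let
$\Xi^{\rm irred}$ be the space of conjugacy classes of irreducible homomorphisms. Both are complex orbifolds, and
$(X,\delta)\longmapsto\rho$ induces a holomorphic map
$$
{\rm Mon}\,:\,{\rm Syst}^{\rm irred}\,\longrightarrow\,\Xi^{\rm irred}.
$$
As in \cite{BD}, tangent spaces are taken in the orbifold sense; they are recalled in Section \ref{sec2}.

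\begin{theorem}[{\cite[Theorem 1.1]{BD}}]\label{main}
Suppose that $\dim_{\mathbb C}G\geq 3$. Then ${\rm Mon}$ is an immersion outside a nowhere dense closed analytic subset
of ${\rm Syst}^{\rm irred}$.
\end{theorem}

For $G={\rm SL}(2,\mathbb C)$ and $g=2$, Calsamiglia, Deroin, Heu and Loray had shown that ${\rm Mon}$ is a local
biholomorphism everywhere \cite{CDHL}; this is recovered in Corollary \ref{cor}. Interest in ${\rm Mon}$ arose from a
question of Ghys on curves in compact quotients of ${\rm SL}(2,\mathbb C)$, which has since been answered; see the
survey \cite{BDHHS}. A logarithmic version of Theorem \ref{main} is proved in \cite{ABDH}.

The known proofs have two steps. The first shows that ${\rm Mon}$ is an immersion at $(X,\delta)$ if the coefficients
of $\delta$, multiplied by holomorphic one-forms, span $H^0(X,K_X^2)$. In \cite{BD} the Serre dual of this criterion is
obtained from the Atiyah bundle and the hypercohomological description of isomonodromic deformations. Markovi\'c and
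To\v{s}i\'c \cite{MT} gave a more direct treatment for $G={\rm SL}(2,\mathbb C)$: they compute the whole derivative of
${\rm Mon}$ using Beltrami differentials, and find that the criterion is also necessary. The second step shows that the
criterion holds generically. Here both papers quote \cite[Theorem 1.1]{Gi}, due to Lazarsfeld: on a non-hyperelliptic
curve, $W\otimes H^0(X,K_X)\longrightarrow H^0(X,K_X^2)$ is onto for a general three-dimensional
$W\subset H^0(X,K_X)$. This strengthens Max Noether's theorem.

The main simplification made here is in the second step. Since $\mathcal E$ is connected, it is enough to satisfy the
criterion at a single point, and on a cyclic triple cover of the line this can be done by inspection. For the first step
we keep only the part of the calculation of \cite{MT} that sufficiency requires. It works for every $G$, and needs
neither their model for the tangent space of ${\rm Syst}^{\rm irred}$ nor the de Rham isomorphism for local systems.
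The idea of that calculation is not ours; for abelian $G$ it goes back to Rauch's variational formula \cite{Ra}.

Section \ref{sec2} proves the criterion, Section \ref{sec3} gives the example, and Section \ref{sec4} deduces
Theorem \ref{main}. Section \ref{sec5}, which is not used for Theorem \ref{main}, proves the more precise form
\cite[Theorem 5.3]{BD}, where $X$ is any given surface that is non-hyperelliptic or of genus two. No result of
\cite{BD}, \cite{MT} or \cite{Gi} is assumed in the proofs.

\section{Infinitesimal deformations of differential systems}\label{sec2}

This section establishes the criterion for immersivity. A dot denotes the derivative with respect to a real
parameter $t$ at $t=0$.

We use two textbook facts about Teichm\"uller space (see \cite[Chapter 6]{Hu}).
\begin{enumerate}
\item[(T1)] $\mathbb T_g$ is a connected complex manifold carrying a universal holomorphic family of Riemann surfaces.
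The spaces $H^0(X,K_X)$ and $H^0(X,K_X^2)$ form holomorphic vector bundles over it, of ranks $g$ and $3g-3$.

\item[(T2)] The cotangent space of $\mathbb T_g$ at $X$ is $H^0(X,K_X^2)$. Explicitly, let $X_t$ be a smooth path of complex
structures on $\Sigma$ with $X_0=X$. In a local holomorphic coordinate $z$ of $X$, the $(1,0)$-forms of $X_t$ are the
multiples of $dz+\mu_t\,d\overline z$, with $\mu_0=0$. The path has zero velocity in $\mathbb T_g$ at $t=0$ if and only if
$\int_X\dot\mu\,q\;d\overline z\wedge dz=0$ for every $q\,dz^2\in H^0(X,K_X^2)$.
\end{enumerate}

Let $v$ be a tangent vector to $\mathcal E$ at $(X,\delta)$, and let $(X_t,\delta_t)$ be a smooth path with velocity $v$.
Trivializing the universal family smoothly along the path, we view $X_t$ and $\delta_t$ as smooth families of complex
structures and of one-forms on $\Sigma$. Choose solutions $F_t$ of \eqref{eF} depending smoothly on $t$, with monodromies $\rho_t$.
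We call $v$ \emph{isomonodromic} if $\dot\rho$ is tangent to the conjugacy class of $\rho_0$, that is, if there is
$\xi\in\mathfrak g$ with
\begin{equation}\label{eiso}
\dot\rho(\gamma)\,=\,\xi\rho_0(\gamma)-\rho_0(\gamma)\xi\qquad\text{for all }\gamma\in\pi_1(\Sigma).
\end{equation}
This condition depends only on $v$. At an irreducible point, the tangent space of $\Xi^{\rm irred}$ consists of the first
order deformations of $\rho_0$ modulo those of the form \eqref{eiso} (see \cite{Go}), and that of
${\rm Syst}^{\rm irred}$ is $T_{(X,\delta)}\mathcal E$ modulo the tangent space of the $G$-orbit. Thus ${\rm Mon}$ is an
immersion at $(X,\delta)$ exactly when every isomonodromic vector there is tangent to the $G$-orbit.

\begin{lemma}\label{gauge}
If $v$ is isomonodromic, then $\dot\delta=du+[\delta,u]$ for a smooth map $u:\Sigma\longrightarrow\mathfrak g$.
\end{lemma}

\begin{proof}
Replacing $F_t$ by $\exp(-t\xi)F_t$, we may assume that $\dot\rho=0$. Then $\dot F(\gamma x)=\rho_0(\gamma)\dot F(x)$,
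so $u:=F_0^{-1}\dot F$ descends to $\Sigma$. Differentiating $\delta_t=F_t^{-1}dF_t$ gives
$\dot\delta=-u\delta+F_0^{-1}d(F_0u)=du+[\delta,u]$.
\end{proof}

For $(X,\delta)\in\mathcal E$, define
$$
m_\delta\,:\,\mathfrak g^*\otimes H^0(X,K_X)\,\longrightarrow\,H^0(X,K_X^2),\qquad
\lambda\otimes\omega\,\longmapsto\,\lambda(\delta)\,\omega .
$$

\begin{proposition}\label{crit}
If $m_\delta$ is surjective, then every isomonodromic vector $v$ at $(X,\delta)$ is tangent to the $G$-orbit.
\end{proposition}

\begin{proof}
Take $u$ as in Lemma \ref{gauge}, and let $\omega=w\,dz$ be a holomorphic one-form on $X$. As $\omega$ is closed, and both
$\omega$ and $[\delta,u]$ have type $(1,0)$, we have $\dot\delta\wedge\omega=d(u\omega)$. On the other hand, locally
$\delta_t=A_t\,(dz+\mu_t\,d\overline z)$, so the $(0,1)$-part of $\dot\delta$ is $\dot\mu A_0\,d\overline z$. By Stokes' theorem,
$$
0\,=\,\int_X\dot\delta\wedge\omega\,=\,\int_X\dot\mu\,A_0\,w\;d\overline z\wedge dz .
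$$
Applying any $\lambda\in\mathfrak g^*$, we see that $\dot\mu$ annihilates $\lambda(\delta)\omega$. These products span
$H^0(X,K_X^2)$, so $v$ projects to zero in $\mathbb T_g$ by (T2).

Hence $v$ is the velocity of a path $(X,\delta+t\eta)$ with constant complex structure, where
$\eta\in H^0(X,K_X)\otimes\mathfrak g$. Lemma \ref{gauge}, applied to this path, gives $\eta=du_1+[\delta,u_1]$ for some $u_1$.
The $(0,1)$-part of this equation is $\overline\partial u_1=0$. So $u_1$ is constant, and $\eta=[\delta,u_1]$ is tangent to the orbit.
\end{proof}

\section{An example in every genus}\label{sec3}

We now exhibit a curve with three one-forms whose multiples span the quadratic differentials. The forms
\eqref{ebasis} below are the classical basis for a cyclic triple cover; the point is the choice \eqref{ethree}.

\begin{proposition}\label{example}
For every $g\geq 2$ there are a compact Riemann surface $X$ of genus $g$ and
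$\omega_1,\omega_2,\omega_3\in H^0(X,K_X)$ such that
\begin{equation}\label{espan}
\sum_{i=1}^3\omega_i\cdot H^0(X,K_X)\,=\,H^0(X,K_X^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $g-2=a+b$ with $0\leq a\leq b\leq a+1$. Take polynomials $f(x)$ and $h(x)$, of degrees $2b-a+2$ and $2a-b+2$, such
that $fh$ has $g+2$ distinct roots. Let $X$ be the compact Riemann surface of
$$
y^3\,=\,f(x)\,h(x)^2 .
$$
The triple cover $x:X\longrightarrow\mathbb P^1$ is totally ramified over the roots of $fh$. It is unramified elsewhere,
including over $\infty$, because $\deg(fh^2)=3(a+2)$. So $X$ has genus $g$ by the Riemann--Hurwitz formula.

Put $\alpha=dx/y$ and $\beta=h\,dx/y^2$. Their zeros and poles can only lie over the roots of $fh$ and over $\infty$, where the
orders of vanishing are as follows:
$$
\begin{array}{l|ccc|cc}
 & dx & y & h & \alpha & \beta\\ \hline
\text{over a root of }f & 2 & 1 & 0 & 1 & 0\\
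\text{over a root of }h & 2 & 2 & 3 & 0 & 1\\
\text{over }\infty & -2 & -a-2 & b-2a-2 & a & b
\end{array}
$$
Therefore the forms
\begin{equation}\label{ebasis}
x^i\alpha\quad(0\leq i\leq a),\qquad x^j\beta\quad(0\leq j\leq b)
\end{equation}
are holomorphic. Set
\begin{equation}\label{ethree}
\omega_1\,=\,\alpha,\qquad\omega_2\,=\,x^b\beta,\qquad\omega_3\,=\,x^a\alpha+\beta .
\end{equation}
Multiplying \eqref{ethree} by \eqref{ebasis}, we find successively that the left side of \eqref{espan} contains
\begin{itemize}
\item $x^k\alpha\beta$ for $0\leq k\leq a+b$, from $x^j\beta\,\omega_1$ and $x^i\alpha\,\omega_2$;
\item $x^k\alpha^2$ for $0\leq k\leq 2a$, from $x^i\alpha\,\omega_1$ and $x^i\alpha\,\omega_3=x^{a+i}\alpha^2+x^i\alpha\beta$;
\item $x^k\beta^2$ for $0\leq k\leq 2b$, from $x^j\beta\,\omega_2$ and $x^j\beta\,\omega_3=x^j\beta^2+x^{a+j}\alpha\beta$.
\end{itemize}
These monomials are linearly independent, since $\alpha/\beta=y/h$ has degree three over $\mathbb C(x)$.
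There are $3(a+b)+3=3g-3$ of them, which proves \eqref{espan}.
\end{proof}

\section{The monodromy map at the generic point}\label{sec4}

The main theorem follows by putting the two propositions together.

\begin{proof}[Proof of Theorem \ref{main}]
By (T1), the maps $m_\delta$ form a homomorphism of holomorphic vector bundles over the connected complex manifold
$\mathcal E$. The set $Z\subset\mathcal E$ where it is not surjective is locally defined by the vanishing of minors, so it is
closed and analytic. It is $G$-invariant, because conjugating $\delta$ does not change the image of $m_\delta$.

As $\dim\mathfrak g\geq 3$, we can choose linearly independent $B_1,B_2,B_3\in\mathfrak g$. Take $X$ and the $\omega_i$ from
Proposition \ref{example}, with any marking of $X$, and put
\begin{equation}\label{edelta}
\delta\,=\,\omega_1\otimes B_1+\omega_2\otimes B_2+\omega_3\otimes B_3 .
\end{equation}
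Then $m_\delta$ is surjective by \eqref{espan}. Hence $Z\neq\mathcal E$, and so $Z$ is nowhere dense. Its irreducible points
define a nowhere dense closed analytic subset of ${\rm Syst}^{\rm irred}$, outside which ${\rm Mon}$ is an immersion by
Proposition \ref{crit}.
\end{proof}

\begin{corollary}[\cite{BD}, \cite{CDHL}]\label{cor}
For $G={\rm SL}(2,\mathbb C)$, the map ${\rm Mon}$ is a local biholomorphism at the generic point. If $g=2$, it is one at
every point.
\end{corollary}

\begin{proof}
The source and the target are manifolds of dimension $6g-6$, which gives the first statement. Let $g=2$. If
$\delta=\omega\otimes B$, then $F=\exp(B\int\omega)$, and the monodromy preserves an eigenline of $B$. So the coefficients of
an irreducible $\delta$ span $H^0(X,K_X)$. For a basis $\omega_1,\omega_2$ of this space, the ratio $\omega_1/\omega_2$ is not
constant, so $\omega_1^2,\,\omega_1\omega_2,\,\omega_2^2$ are independent and span $H^0(X,K_X^2)$. Now apply
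Proposition \ref{crit}.
\end{proof}

\section{Differential systems on a prescribed Riemann surface}\label{sec5}

In this section $X$ is any point of $\mathbb T_g$ that is non-hyperelliptic or of genus two. We show that
\eqref{espan} can be satisfied on $X$ itself, which reproves Lazarsfeld's statement. The arguments are classical:
Lemma \ref{pencil} is a form of the trisecant lemma, and Lemma \ref{three} is the base-point-free pencil trick, used as in
Petri's proof of Noether's theorem (see \cite[Chapter III]{ACGH}). The link with Noether's theorem is also noted in \cite{MT}.
We use the Riemann--Roch theorem and two of its standard consequences: $K_X$ has no base point, and the canonical map
of a non-hyperelliptic curve is injective.

\begin{lemma}\label{pencil}
There is an effective divisor $P$ of degree $g-2$ on $X$ such that the one-forms vanishing on $P$ form a two-dimensional
space, whose divisor of common zeros is exactly $P$.
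\end{lemma}

\begin{proof}
For $g=2$ take $P=0$. Let $g\geq 3$ and $n=g-2$. Consider the Zariski open set $U\subset X^n$ of tuples of distinct points
for which $P=p_1+\cdots+p_n$ satisfies
\begin{equation}\label{egen}
H^0(X,\,K_X(-P-p_i-p_j))\,=\,0\qquad\text{for all }1\leq i,j\leq n .
\end{equation}
The Wronskian of an $r$-dimensional space of holomorphic forms is not identically zero, so vanishing to order $k\leq r$ at a
general point imposes exactly $k$ conditions on that space. Apply this to $p_1,\ldots,p_n$ in turn. As $P+p_i+p_j$ has degree $g$,
each condition in \eqref{egen} holds generically, and $U$ is nonempty.

Since a point imposes at most one condition, \eqref{egen} gives $h^0(K_X(-P))=2$ and $h^0(K_X(-P-p_i))=1$. It remains to find
$P\in U$ for which the forms vanishing on $P$ have no common zero $q$ outside $P$.

Suppose that there is no such $P$. The pairs $(P,q)$ then form an algebraic variety mapping onto $U$, so over some small open
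subset of $U$ we can take $q$ to be a holomorphic function of $p_1,\ldots,p_n$. Fix local coordinates near these points and near $q$,
and let $e(z)\in H^0(X,K_X)^*$ be the functional $w\,dz\longmapsto w(z)$. The $e(p_i)$ are a basis of the annihilator $L$ of
$H^0(X,K_X(-P))$. Therefore
$$
e(q)\,=\,\sum_{i=1}^n c_i\,e(p_i)
$$
with holomorphic coefficients $c_i$. At any given point at least two of the $c_i$ are nonzero, because the canonical map is injective.
For $n=1$ this is already absurd. Otherwise, say $c_1c_2\neq0$. Differentiating with respect to $p_1$ and $p_2$ gives
$$
\frac{\partial q}{\partial p_i}\,e'(q)\,\equiv\,c_i\,e'(p_i)\pmod L,\qquad i=1,2 .
$$
Thus $e(p_1),\ldots,e(p_n),e'(p_1),e'(p_2)$ all lie in $L+\mathbb C\,e'(q)$, which has dimension at most $g-1$.
Some nonzero form is annihilated by all of them, contradicting \eqref{egen}.
\end{proof}

\begin{lemma}\label{three}
There are $\omega_1,\omega_2,\omega_3\in H^0(X,K_X)$ satisfying \eqref{espan}.
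\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{pencil}, a basis $\omega_1,\omega_2$ of $H^0(X,K_X(-P))$, and a form $\omega_3\neq 0$ that vanishes at no
point of $P$. Write $H=H^0(X,K_X)$. Riemann--Roch gives $h^0(\mathcal O_X(P))=1$.

Suppose that $\omega_1\eta_1=\omega_2\eta_2$ with $\eta_1,\eta_2\in H$. The poles of the function
$\eta_1/\omega_2=\eta_2/\omega_1$ are bounded by the common zeros of $\omega_1$ and $\omega_2$, that is, by $P$. So this function is
constant, and $V:=\omega_1H+\omega_2H$ has dimension $2g-1$. All elements of $V$ vanish on $P$. Hence $\omega_3\eta\in V$ forces
$\eta\in H^0(X,K_X(-P))$, a space of dimension two. It follows that
$\dim(V+\omega_3H)\geq(2g-1)+(g-2)=3g-3$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{BD}}]\label{fixed}
Suppose that $\dim_{\mathbb C}G\geq3$, and that $X$ is non-hyperelliptic or of genus two. For all $\delta$ in a nonempty Zariski open subset of
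$H^0(X,K_X)\otimes\mathfrak g$, every isomonodromic vector in $T_{(X,\delta)}\mathcal E$ is tangent to the $G$-orbit.
In particular, ${\rm Mon}$ is an immersion at $(X,\delta)$ for every irreducible $\delta$ in this subset.
\end{theorem}

\begin{proof}
Surjectivity of $m_\delta$ is a Zariski open condition on $\delta$. It holds for \eqref{edelta}, with the forms given by
Lemma \ref{three}. Proposition \ref{crit} completes the proof.
\end{proof}

\end{document}
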